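\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Str}{\mathsf{S}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\otni}{\hookleftarrow}
\newcommand{\nil}{\langle\rangle}
\newcommand{\bbot}{{\perp\!\!\!\perp}}

\title{Maximal states by greedy scheduling\\ and must testing for CCS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Hirschowitz and Pous's presheaf model of CCS~\cite{HP}, must testing
coincides with spatially fair testing. The reason is that every state of an
innocent strategy, even on an infinite play, has a maximal extension.

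We give a direct proof of both results. We go through the given play once
and, after each of its moves, offer a turn to the players that it never
uses. The outcome is already maximal, so we need neither upper bounds for
chains of infinite plays nor Zorn's lemma.

Finally, we recover in a few lines the decomposition and terminal coalgebra
theorems of the same paper.
\end{abstract}

\section{Overview}

\paragraph{Testing in a presheaf model}
Hirschowitz and Pous~\cite{HP} model CCS by a game with many players, whose
plays record causality but not the order of independent moves. An infinite
play may thus still be extended, by giving a turn to a neglected player.
They compare two criteria for passing a test. The \emph{must} criterion asks
that all maximal states be successful, and the \emph{spatially fair} one
that all states have a successful extension. Their main result on testing
\cite[Section~5.3]{HP} is that the two agree on innocent strategies. All the
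difficulty lies in showing that \emph{every state has a maximal extension}.

\paragraph{Chains of plays}
The original proof \cite[Appendix~B]{HP} orders states by extension and
applies Zorn's lemma. Its core is that the colimit of an increasing sequence
of plays, each possibly infinite, is again a play. For this, infinitely many
sequences of moves are merged into one by a lexicographic double induction,
in which each move is either recognised as already played or rebuilt over a
new position. States are then glued along the chain. We know of no other
proof; the sequels~\cite{H,EHS} concern fair testing.

\paragraph{From chains to rounds}
Call a player \emph{idle} when it never moves in the whole of the play. By
innocence, whether idle players may make a move depends only on their own
states, and making it disturbs nobody else. We cannot put such moves after
an infinite play, so we put them inside it, in rounds. Round $k$ takes the
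$k$th move of the given play, and then lets the idle players born so far
move until none of them can. There are finitely many such players, so the
round ends. A move still available in the limit would have been available at
the end of some round, so the limit is maximal.

\paragraph{Schedulers and processes}
The ingredients come from classical concurrency theory. Our maximality test
is a form of \emph{justness}~\cite{GH}, on which van Glabbeek~\cite{JT} has
based a must testing preorder. The closest arguments to ours prove
\emph{feasibility}~\cite{AFK}, i.e., that any \emph{finite} run extends to a
complete one: see \cite[Theorem~6.1]{GH}, \cite[Theorem~1]{J},
and~\cite{JT}. They append moves to the run, using a priority queue. Here
the run may be infinite, and we protect its future by drawing on idle
players only. Our rounds resemble maximally concurrent steps~\cite{JLKD}.

We describe plays in the manner of Petri net processes and their
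linearisations~\cite{GR,BD}. For finite plays, Hirschowitz~\cite{H} has a
related correctness criterion, and a version of condition (P2) below appears
in \cite[Appendix~B]{HP}. Reading presheaves as forests is due to Joyal,
Nielsen, and Winskel~\cite{JNW}, and is already a guiding intuition
in~\cite{HP}.

\paragraph{Summary}
Sections~\ref{sec:plays} and~\ref{sec:strat} recall the definitions
of~\cite{HP} and unfold them: a play is a list of events, and a state is a
labelling of players. Section~\ref{sec:inter} states and proves the
theorems, for arbitrary set-valued strategies and possibly infinite plays.
The argument proper is Section~\ref{sec:max}. Appendix~\ref{sec:app} treats
the other three theorems of~\cite{HP}. Apart from the Yoneda lemma and the
pointwise formula for Kan extensions, we rely on no earlier result.

\paragraph{Notation}
We identify objects with the presheaves they represent. The action of a
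morphism $f$ on an element $z$ of a presheaf is written $z\cdot f$.
Inclusions, unions, and complements of presheaves refer to their sets of
elements, and $D+_A M$ denotes a pushout.

\section{Plays as lists of events}\label{sec:plays}

\subsection{Diagrams, moves, and plays}

We first recall the game. Its base category $\C$ is presented by:
\begin{itemize}
\item objects $\star$ and $[n]$, for $n\in\mathbb N$, with morphisms
  $d_1,\dots,d_n\colon\star\to[n]$;
\item \emph{basic} objects $\heartsuit_n$ (tick), $\nu_n$ (channel
  creation), $\pi^l_n,\pi^r_n$ (half-forking), and $o_{n,i},\iota_{n,i}$
  (output and input, $1\le i\le n$). Each such $b$ has morphisms
  $s\colon[n]\to b$ and $t\colon[n']\to b$ with $sd_j=td_j$ for $j\le n$,
  where $n'=n+1$ for $\nu_n$ and $n'=n$ otherwise. We write
  $b\colon n\to n'$;
\item objects $\pi_n$ (forking), with $l\colon\pi^l_n\to\pi_n$ and
  $r\colon\pi^r_n\to\pi_n$ such that $ls=rs$;
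\item objects $\tau_{n,i,m,j}$ (synchronisation), with
  $\epsilon\colon o_{n,i}\to\tau_{n,i,m,j}$ and
  $\rho\colon\iota_{m,j}\to\tau_{n,i,m,j}$ such that
  $\epsilon sd_i=\rho sd_j$.
\end{itemize}
The objects $\heartsuit_n$, $\nu_n$, $\pi_n$, and $\tau_{n,i,m,j}$ are
called \emph{closed-world}.

A \emph{diagram} is a presheaf on $\C$. Its elements over $\star$ are
\emph{channels}, and those over the $[n]$ are \emph{players}. We call an
element $u$ over a basic object $b$ a \emph{$b$-step}, with \emph{source}
$u\cdot s$ and \emph{target} $u\cdot t$. A \emph{position} is a finite
diagram with only channels and players.

A \emph{move} is a cospan $A\into M\otni A'$, where $M$ is representable on
a basic or closed-world object, and $A$ and $A'$ are generated by the
sources and by the targets of the steps of $M$, respectively. We always
write $A$ for the initial position of the move $M$ at hand. Inspecting the
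four kinds of closed-world moves gives:
\begin{itemize}
\item[(M)] $M$ is finite, and its only element over a closed-world object is
  the identity. The position $A$ has one or two players. Taking targets is a
  bijection from the steps of $M$ to the players of $M\setminus A$. All
  channels of $M$ lie in $A'$.
\end{itemize}

Let $I$ consist of the channels of $A$. Any morphism from $I$ to a position
$Z$ yields an \emph{extended move}
\[ A+_IZ\into M+_IZ\otni A'+_IZ. \]
A \emph{play} $X\into U$ is, up to isomorphism, the inclusion of $X_0$ into
the colimit of a finite or infinite sequence
$X_0\into N_0\otni X_1\into N_1\otni\cdots$ of extended moves. It is
\emph{closed-world} when these moves are. The category $\W(X)$ consists of
closed-world plays $X\into U$, and morphisms of diagrams that are the
identity on $X$.

\subsection{Schedules}

\begin{defn}
An \emph{event} of a diagram $D$ is a morphism $e\colon M\to D$ from a
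closed-world move. It \emph{consumes} the images of the players of $A$, and
\emph{creates} the images of the elements of $M\setminus A$. A player is
\emph{idle} when no event consumes it.

A \emph{redex} of $D$ is a closed-world move $M$ with a morphism
$a\colon A\to D$ sending the players of $A$ to distinct idle players. To
\emph{fire} it is to replace $D$ with $D+_AM$.
\end{defn}

Firing adds to $D$ a fresh copy of $M\setminus A$, hence by (M) exactly one
event.

\begin{defn}
Fix a position $X$. A diagram $D\supseteq X$ is \emph{linear} when:
\begin{itemize}
\item[(P1)] no element of $X$ is created, and any other element is $e(z)$
  for exactly one pair of an event $e$ and an element $z\in M\setminus A$;
\item[(P2)] any player is $e(p)$ for at most one pair of an event $e$ and a
  player $p\in A$.
\end{itemize}
A \emph{schedule} of $D$ is a finite or infinite list $e_0,e_1,\dots$ of all
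its events, without repetition, such that each element of $e_k(A)$ lies in
$X$ or is created by some $e_j$ with $j<k$.
\end{defn}

Observe that $X$ is linear, and that firing preserves linearity. So do
unions of increasing sequences, since events are elements by Yoneda.

\begin{lem}\label{lem:plays}
An inclusion $X\into U$ is a closed-world play iff $U$ is linear and has a
schedule.
\end{lem}

\begin{proof}
We first check that composing with a closed-world extended move is the same
as firing. For finite $D$, let $\partial D$ be the position formed by its
channels and idle players. A morphism $A\to\partial D$ has the form
$A\to A+_IZ$ iff it is injective on players (remove the players in its image
to obtain $Z$), i.e., iff it is a redex of $D$. In that case
$M+_IZ=M+_A\partial D$, so glueing the extended move to $D$ along
$\partial D$ gives $D'=D+_AM$. By (M), the new final position $A'+_IZ$ is
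$\partial D'$. As $\partial X=X$, the closed-world plays on $X$ are thus the
unions of finite or infinite sequences of firings
$X=U_0\subseteq U_1\subseteq\cdots$.

Such a union is linear, and the order of firing is a schedule. Conversely,
given a schedule of a linear $U$, let $U_k$ be the union of $X$ and the
images of $e_0,\dots,e_{k-1}$. Then $e_k$ maps $A$ into $U_k$ and, by (P1),
maps $M\setminus A$ bijectively onto $U_{k+1}\setminus U_k$, so that
$U_{k+1}=U_k+_AM$. This is a firing by (P2), and $U=\bigcup_kU_k$ by (P1).
\end{proof}

\section{Innocent strategies as forests}\label{sec:strat}

\subsection{Innocent strategies}\label{sec:views}

The category $\E_X$ has as objects spans $U\otni Y\to X$, where $Y\into U$
is a play. Its morphisms are pairs $U\to U'$, $Y\to Y'$ commuting with both
legs. It contains $\W(X)$, by taking $Y=X$. A \emph{view} is a play
$[n]\into V$ composed of finitely many extended basic moves, and $\V_X$ is
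the full subcategory of $\E_X$ on views.

An \emph{innocent strategy} on $X$ is a presheaf $F$ on $\V_X$. Its
closed-world behaviour $\Gl(F)$ is its right Kan extension to $\E_X$,
restricted to $\W(X)$. By the pointwise formula \cite[Section~X.3]{ML}, a
\emph{state} $\sigma\in\Gl(F)(U)$ is a family of elements
$\sigma_j\in F(V)$, indexed by the morphisms $j\colon V\to U$ from views,
such that
\begin{equation}\label{eq:compat}
\sigma_{jg}=\sigma_j\cdot g\qquad\text{for all $g\colon V'\to V$ in $\V_X$.}
\end{equation}
Restriction along $h\colon U\to U'$ is given by
$(\sigma'\cdot h)_j=\sigma'_{hj}$.

Views are just words. Indeed, an extended basic move from $[n]$ has $I\to Z$
invertible, so is a plain basic move. Hence a view on $X$ is, up to
isomorphism, a pair $(x,w)$ of a player $x\in X([n])$ and a word
$w\colon n\to n_1\to\cdots\to n_k$ of basic objects. Its diagram consists of
the letters of $w$ glued end to end.

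Call \emph{path} a sequence of steps, each starting at the target of the
previous one. By Yoneda, a morphism from $(x,w)$ to $U\in\W(X)$ is a path in
$U$ that starts at $x$ and spells $w$. Likewise, there is a morphism
$(x,w)\to(x',w')$ just when $x=x'$ and $w$ is a prefix of $w'$, and it is
then unique. We identify $\V_X$ with this poset, and write $\nil$ for the
empty word.

\subsection{States as labellings}

Fix an innocent strategy $F$ on $X$. A \emph{node} over the view $(x,w)$ is
an element of $F(x,w)$, these sets being taken disjoint. Its
\emph{$b$-successors} are the nodes over $(x,wb)$ that restrict to it.

\begin{defn}
A \emph{labelling} of a diagram $D\supseteq X$ is a map $\sigma$ from its
players to nodes, such that $\sigma(x)$ lies over $(x,\nil)$ for each player
$x$ of $X$, and $\sigma(u\cdot t)$ is a $b$-successor of $\sigma(u\cdot s)$
for each $b$-step $u$.

It \emph{enables} a redex $a\colon A\to D$ when, for each basic $b$ and each
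$b$-step $u$ of $M$, the node $\sigma(a(u\cdot s))$ has a $b$-successor.
\end{defn}

By (M), choosing such successors extends $\sigma$ to a labelling of
$D+_AM$.

\begin{lem}\label{lem:states}
For $U\in\W(X)$, the states in $\Gl(F)(U)$ are the labellings of $U$, and
restriction along $h\colon U\to U'$ is precomposition with $h$.
\end{lem}

\begin{proof}
Take a schedule of $U$. By (P1) and (M), a player of $X$ is the target of no
step. Any other player is the target of exactly one, whose source lies in
$X$ or is created earlier. So each player is the end of exactly one path
starting in $X$. Morphisms from views to $U$ thus correspond bijectively to
players of $U$, naturally in $U$, and a family $(\sigma_j)$ assigns to each
player a node over the view spelled by its path. Any labelling is such an
assignment, by induction on paths. Finally, it suffices to
check~\eqref{eq:compat} when $g$ adds one letter, and this is the condition
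on steps.
\end{proof}

\section{Interactive equivalences}\label{sec:inter}

\subsection{Spatially fair vs.\ must}

Let $G$ be a presheaf on $\W(X)$. An \emph{extension} of $\sigma\in G(U)$ is
a state $\sigma'\in G(U')$ with a morphism $h\colon U\to U'$ such that
$\sigma'\cdot h=\sigma$. It is \emph{strict} when $h$ is not surjective, and
$\sigma$ is \emph{maximal} when none of its extensions is strict. A state on
$U$ is \emph{successful} when some $U(\heartsuit_n)$ is non-empty.

\begin{defn}
We write $G\in\bbot^m$ when all maximal states of $G$ are successful, and
$G\in\bbot^{sf}$ when all states of $G$ have a successful extension.
\end{defn}

A \emph{test} on $X$ consists of a pushout of positions $Z=X+_IY$, where $I$
has only channels, and an innocent strategy $T$ on $Y$. Since
$\V_Z=\V_X+\V_Y$, any innocent strategy $F$ on $X$ yields an innocent
strategy $[F,T]$ on $Z$. For either criterion $\bbot$, we say that $F$
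\emph{passes} the test when $\Gl([F,T])\in\bbot$, and write
$F\sim_\bbot F'$ when $F$ and $F'$ pass the same tests.

Here are the two results of \cite[Section~5.3]{HP}.

\begin{thm}\label{thm:max}
Let $F$ be an innocent strategy on $X$. Every state of $\Gl(F)$, on a finite
or infinite play, has a maximal extension.
\end{thm}

We prove this in Section~\ref{sec:max}. The second result follows from it as
in~\cite{HP}.

\begin{thm}\label{thm:must}
For every innocent strategy $F$, we have $\Gl(F)\in\bbot^m$ iff
$\Gl(F)\in\bbot^{sf}$. Hence $\sim_{\bbot^m}$ and $\sim_{\bbot^{sf}}$
coincide.
\end{thm}

\begin{proof}
If $\Gl(F)\in\bbot^m$, the extensions given by Theorem~\ref{thm:max} are
successful. If $\Gl(F)\in\bbot^{sf}$, a maximal state on $U$ has a
successful extension along some $h$, which has to be surjective, so $U$
contains a tick. Applying this to each $[F,T]$ shows that $F$ passes the
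same tests under both criteria.
\end{proof}

\subsection{Maximal extensions}\label{sec:max}

We now treat states of $\Gl(F)$ as labellings. Maximality may be tested
locally:

\begin{lem}\label{lem:max}
A state $\sigma\in\Gl(F)(U)$ that enables no redex of $U$ is maximal.
\end{lem}

\begin{proof}
Let $\sigma'$ extend $\sigma$ along $h\colon U\to U'$. We show that $h$ is
bijective. By (P1) in $U$ and $U'$, an element of $X$ is its own only
preimage, and the preimages of a created element $e'(z)$ are the $e(z)$ with
$he=e'$. So it suffices to prove that each event $e'\colon M\to U'$ is $he$
for exactly one $e$. We proceed by induction along a schedule of $U'$.

By induction hypothesis each element of $e'(A)$ has exactly one preimage, so
there is a unique morphism $a\colon A\to U$ with $ha=e'|_A$. Any $e$ with
$he=e'$ restricts to $a$, so by (P2) there is at most one.

For existence, note that $a$ is injective on players, because $e'|_A$ is.
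Moreover, for each $b$-step $u$ of $M$, the node
$\sigma(a(u\cdot s))=\sigma'(e'(u)\cdot s)$ has the $b$-successor
$\sigma'(e'(u)\cdot t)$. Since $\sigma$ enables no redex, some player $a(p)$
is therefore not idle: it is consumed by an event $e$. Then $he$ and $e'$
both consume $e'(p)$, so $he=e'$ by (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\sigma\in\Gl(F)(U)$, and let $e_0,e_1,\dots$ be a schedule of $U$. We
grow a labelled linear diagram $D$ and a finite list $L$ of its events.
Initially, $D$ is the \emph{whole} of $U$, labelled by $\sigma$, and $L$ is
empty. Round $k=0,1,\dots$ goes as follows.
\begin{enumerate}
\item Append $e_k$ to $L$, if it exists. Let $B_k$ be the finite set of
  elements that lie in $X$ or are created by an event now in $L$.
\item As long as $D$ has an enabled redex with image in $B_k$, fire one,
  extend the labelling, and append the new event to $L$.
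\end{enumerate}
Each firing lowers the number of idle players in the fixed set $B_k$, so the
round ends.

Let $U'$, labelled by $\sigma'$, be the union of the successive diagrams
$D$. It is linear, and in the limit $L$ lists each of its events once. This
list is a schedule: $e_k$ comes after $e_0,\dots,e_{k-1}$, and an event
added by firing in round $k$ maps $A$ into $B_k$. By Lemmas~\ref{lem:plays}
and~\ref{lem:states}, $U'$ is a closed-world play and $\sigma'$ is a state
extending $\sigma$.

Suppose that $\sigma'$ enables a redex of $U'$. The sets $B_k$ increase and
cover $U'$, so one of them contains its finite image. Its players, being
idle in $U'$, were idle at the end of round $k$, and had the same labels. So
that round could not have ended. Hence $\sigma'$ enables no redex, and is
maximal by Lemma~\ref{lem:max}.
\end{proof}

\begin{ex}
Here is why $D$ contains all of $U$ from the start. Let $x$, $y$, and $z$
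share a channel, on which $y$ accepts to output and $z$ to input. In $U$,
the player $x$ creates a channel, and the resulting player synchronises with
$y$. In round $0$, no event of $L$ consumes $y$. But $y$ is not idle in $D$,
so it is not offered the synchronisation with $z$, which would conflict
with $U$.
\end{ex}

\begin{rk}
The converse of Lemma~\ref{lem:max} follows. If $\sigma$ is maximal, then
the construction fires nothing, so $\sigma=\sigma'$ enables no redex.
\end{rk}

\begin{rk}
The construction only makes a sequence of dependent choices, and this much
choice is necessary. Let $R$ be a relation on a non-empty set, in which every
element has a successor. On the position $[0]$, let $F$ map the view with
$k$ ticks to the set of sequences $a_0\,R\,\cdots\,R\,a_k$, restricted by
truncation, and all other views to $\emptyset$. A maximal state of $\Gl(F)$
is then an infinite $R$-sequence.
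\end{rk}

\appendix
\section{Decomposition and the terminal coalgebra}\label{sec:app}

The three theorems of \cite[Section~4]{HP} need only the description of
views in Section~\ref{sec:views}. The constructions below are essentially
theirs, but working with words spares us lax pushouts and colimits of
approximations.

Let $\Str_X$ be the category of innocent strategies on $X$, and
$\Str_n=\Str_{[n]}$. Let $O_n$ be the set of contravariant functors from the
poset $\V_{[n]}$ to finite ordinals and monotone maps. For any category
$\mathbb K$, the objects of $\mathrm{Fam}(\mathbb K)$ are set-indexed
families $(K_i)_{i\in J}$, and a morphism is a map $\varphi\colon J\to J'$
with morphisms $K_i\to K'_{\varphi(i)}$. We write $(-)^*$ for finite lists.

\begin{thm}\leavevmode
\begin{itemize}
\item[(i)] $\Str_X\cong\prod_{n}\prod_{x\in X([n])}\Str_n$.
\item[(ii)] $\Str_n\simeq
  \mathrm{Fam}\bigl(\prod_{b\colon n\to n'}\Str_{n'}\bigr)$.
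\item[(iii)] The family $(O_n)_n$ is a terminal coalgebra for the
  endofunctor $\Phi$ of $\mathsf{Set}^{\mathbb N}$ given by
  $(\Phi Y)_n=\bigl(\prod_{b\colon n\to n'}Y_{n'}\bigr)^*$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The poset $\V_X$ is a disjoint union, with one copy of $\V_{[n]}$ for
each $x\in X([n])$.

(ii) For $F\in\Str_n$ and $i\in F(\nil)$, let $F_{i,b}(w)$ be the fibre of
$F(bw)\to F(\nil)$ over $i$. A natural transformation $F\to F'$ amounts to a
map $\varphi\colon F(\nil)\to F'(\nil)$ with natural transformations
$F_{i,b}\to F'_{\varphi(i),b}$, so taking fibres is full and faithful. It is
essentially surjective, because any family $((F_{i,b})_b)_{i\in J}$ comes
from the presheaf
\begin{equation}\label{eq:sum}
F(\nil)=J,\qquad F(bw)=\sum_{i\in J}F_{i,b}(w),
\end{equation}
whose restriction maps are the projections to $J$ and the sums of the
restriction maps of the $F_{i,b}$.

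(iii) For $F\in O_n$, the fibres are consecutive intervals, which we
identify with ordinals. Reading~\eqref{eq:sum} with ordinal sums, the two
constructions become mutually inverse, so $O\cong\Phi O$. Now let
$c\colon Y\to\Phi Y$ be a coalgebra. A map $f\colon Y\to O$ is a coalgebra
morphism iff, whenever $c(y)=((y_{i,b})_b)_{i\in J}$, the presheaf $f(y)$ is
given by~\eqref{eq:sum} with $F_{i,b}=f(y_{i,b})$. This defines each $f(y)$
outright on $\nil$. It defines $f(y)$ on words of length at most $\ell+1$,
restriction maps included, from the $f(y')$ on words of length at most
$\ell$. By recursion on $\ell$, there is exactly one such $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} K.~R. Apt, N.~Francez, and S.~Katz.
Appraising fairness in languages for distributed programming.
\emph{Distributed Computing}, 2:226--241, 1988.

\bibitem{BD} E.~Best and R.~Devillers.
Sequential and concurrent behaviour in Petri net theory.
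\emph{Theoretical Computer Science}, 55:87--136, 1987.

\bibitem{EHS} C.~Eberhart, T.~Hirschowitz, and T.~Seiller.
An intensionally fully-abstract sheaf model for $\pi$ (expanded version).
\emph{Logical Methods in Computer Science}, 13(4:9), 2017.

\bibitem{J} R.~J. van Glabbeek.
Justness: a completeness criterion for capturing liveness properties.
arXiv:1909.00286, 2019. Extended abstract in \emph{FoSSaCS 2019}.

\bibitem{JT} R.~J. van Glabbeek.
Just testing. arXiv:2212.08829, 2022.

\bibitem{GH} R.~J. van Glabbeek and P.~H\"ofner.
Progress, justness, and fairness.
\emph{ACM Computing Surveys}, 52(4), 2019. arXiv:1810.07414.

\bibitem{GR} U.~Goltz and W.~Reisig.
The non-sequential behaviour of Petri nets.
\emph{Information and Control}, 57:125--147, 1983.

\bibitem{H} T.~Hirschowitz.
Full abstraction for fair testing in CCS (expanded version).
\emph{Logical Methods in Computer Science}, 10(4:2), 2014.

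\bibitem{HP} T.~Hirschowitz and D.~Pous.
Innocent strategies as presheaves and interactive equivalences for CCS.
\emph{Scientific Annals of Computer Science}, 22(1):147--199, 2012.
arXiv:1109.4356.

\bibitem{JLKD} R.~Janicki, P.~E. Lauer, M.~Koutny, and R.~Devillers.
Concurrent and maximally concurrent evolution of nonsequential systems.
\emph{Theoretical Computer Science}, 43:213--238, 1986.

\bibitem{JNW} A.~Joyal, M.~Nielsen, and G.~Winskel.
Bisimulation from open maps.
\emph{Information and Computation}, 127:164--185, 1996.

\bibitem{ML} S.~Mac~Lane.
\emph{Categories for the Working Mathematician}.
Springer, second edition, 1998.

\end{thebibliography}
\end{document}
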